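\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dist}{\mathop{\mathrm{dist}}\nolimits}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Bottlenecks and small eigenvalues of sets defined by few quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A smooth intersection of $k$ quadrics in the unit ball of $\R^n$ has at most
$n^{O(k)}$ bottlenecks: from that index on, its Laplace eigenvalues and its
multiway Cheeger constants are at least $(n\kappa)^{-O(k)}$, where $\kappa$ is
the condition number of the equations. We prove this, together with the
corresponding statements for domains defined by quadratic inequalities and for
Gibbs measures, whose number of metastable states is bounded independently of
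the temperature. We also bound by $(n\kappa)^{O(k)}$ the number of small
eigenvalues on differential forms of all degrees, which is a spectral
counterpart of Barvinok's bound on Betti numbers. The proofs combine
Leray--Schauder continuation with volume-preserving affine maps.
\end{abstract}

\section{Introduction}

The Betti numbers of a semialgebraic subset of $\R^n$ can be exponential in
$n$, even when it is described by a few polynomials of small degree. Barvinok
\cite{Bk} found that this does not happen in degree two: for $k$ quadratic
inequalities, the sum of the Betti numbers is at most $n^{O(k)}$. A point in
each connected component can be computed in comparable time \cite{GP}. Coste
and Moussa \cite{CM}, building on the work of D'Acunto and Kurdyka \cite{DK},
carried the phenomenon from topology to metric geometry. They bounded by
$n^{O(k)}$ the sum of the geodesic diameters of the components of such a set
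inside the unit ball.\par\medskip

Short paths say little about the way volume is connected. A connected set of
small diameter may consist of many chambers joined by necks of exponentially
small area, and each chamber then produces a small eigenvalue of the Laplacian
and a trap for Brownian motion. Convex bodies have no such necks \cite{PW,KLS}.
For semialgebraic sets, Gromov \cite{Gr} estimated the number of small
eigenvalues in terms of the degree. An estimate of this generality has to be
exponential in $n$, as the number of components is. The bounds in terms of the
reach \cite{PS} rest on coverings by small balls, and are not polynomial in $n$
either. To our knowledge, no bound polynomial in $n$ was known for few
quadrics.\par\medskip

We show here that the polynomial behaviour extends to isoperimetry and to the
spectrum. Let $M$ be a compact smooth complete intersection of $k$ quadrics in
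the unit ball, with normalized equations whose Jacobian matrix has singular
values at least $1/\kappa$ along $M$, where $\kappa\geq1$. Let
$0=\lambda_1\leq\lambda_2\leq\cdots$ be the eigenvalues of its Laplacian. The
main result (Theorem \ref{functions}) is that
$$\lambda_N\geq (n\kappa)^{-O(k)}\qquad\mbox{for an integer }N\leq n^{O(k)}
\mbox{ independent of }\kappa,$$
and that among any $N$ disjoint regions of $M$, one has a boundary of area at
least $(n\kappa)^{-O(k)}$ times its volume. The same holds for domains defined
by quadratic inequalities, and for Gibbs measures
$e^{-\beta F(Q_1,\ldots,Q_k)}dx$ with $F$ a fixed polynomial (Theorem
\ref{domains}). At every temperature, the Langevin diffusion of such a measure
has at most $n^{O(k)}$ slow modes, and all other modes relax in a time
polynomial in $n$ and $\beta$. No convexity, low rank or commutativity is
assumed. A gap of this kind is the hypothesis under which Koehler, Lee and
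Vuong \cite{KLV} sample multimodal distributions from few data points.
\par\medskip

The Betti numbers count the zero eigenvalues of the Hodge Laplacian. We prove
that this operator, on the forms of all degrees together, has at most
$(n\kappa)^{O(k)}$ eigenvalues below $(n\kappa)^{-O(k)}$ (Theorem
\ref{forms}). Two examples delimit these results. A connected $M$ with
$\kappa=O(\sqrt k)$ can have $(n/k)^{k/12}$ superpolynomially small eigenvalues
on functions, so the exponent $O(k)$ in $N$ is of the right order. And $21$
quadrics can give exponentially many arbitrarily small eigenvalues on forms, so
$\kappa$ cannot be omitted from Theorem \ref{forms}. We do not know whether it
can be omitted from the lower bound on $\lambda_N$.\par\medskip

The proof for functions routes the volume of the set to $n^{O(k)}$ random
points without congestion, as in the method of canonical paths \cite{JS}. A
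linear combination $\langle u,Q\rangle$ of the equations is the potential of a
harmonic oscillator, possibly unstable. We give a point $x$ a Gaussian velocity
and let it oscillate. This preserves volume and energy, as does the Gaussian
rotation of Maurey and Pisier \cite{Pi}. The Leray--Schauder theorem adjusts
the multiplier $u$ so that the point stays in the set, and at the end of the
motion $x$ is forgotten in all stable directions. Multipliers with many
unstable directions are unlikely to occur, much as only the multipliers of
small index matter for connectedness in Agrachev's theory \cite{Ag}. The point
therefore lands near a family with $O(k)$ parameters. There we can count
critical points of a function of few variables and large degree, in the spirit
of \cite{Bk,CM}.\par\medskip

Section 2 treats the key case, which compares a set with a slightly larger one
and needs no smoothness. Section 3 is about smooth complete intersections and
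Section 4 about domains. The examples are in Section 5, and Section 6 lists
what remains open.

\section{Thickened sets of quadratic inequalities}

Throughout the paper $n\geq2$, and the constants in $O(\cdot)$ are absolute. A
polynomial $\frac12\langle x,Hx\rangle+\langle L,x\rangle+c$ on $\R^n$, with
$H$ symmetric, is \emph{normalized} if the operator norm of $H$, the Euclidean
norm $|L|$ and $|c|$ are at most $1$. On the ball of radius $2$ it is then
bounded by $5$, and its gradient by $3$.

In this section $1\leq k\leq 2n$, $0\leq\ell\leq k$ and
$0<\epsilon\leq1/4$. Let $Q_1,\ldots,Q_k$ be normalized, let
$Q_0=(|x|^2-1)/2$ and $Q=(Q_0,\ldots,Q_k)$, and set
$$X_s=\{x\in\R^n\mid Q_i(x)<s\mbox{ for }i=0,\ldots,\ell\}\;.$$
Let $d\geq1$, and let $F$ be a polynomial on $\R^{k+1}$ of degree at most $d$
with $|\nabla F|\leq1/\epsilon$ on $[-5,5]^{k+1}$. Put
$$\omega(x)=e^{-F(Q(x))}\;,\qquad d\mu=\omega\,dx\;,\qquad
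K=\lceil100n/\epsilon\rceil\;,\qquad Y=X_{7\epsilon/2}\;.$$
The set $X_{4\epsilon}$ lies in the ball of radius $\sqrt3$, and $\log\omega$
is $K$-Lipschitz on the ball of radius $2$. We write $\gamma$ for the standard
Gaussian density on $\R^n$, and probabilities refer to a vector $\xi$ with this
density. A \emph{chain} is a finite sequence of points of $Y$ in which
consecutive points are at distance at most $2K^{-3}$.

\begin{proposition}\label{chains}
There are an integer $N_0\leq(dn)^{O(k)}$, a Borel set
$\mathcal G\subset X_\epsilon\times\R^n$ and, for each $\xi\in\R^n$, a set
$Z_\xi\subset Y$ of at most $N_0$ points, with the following properties.
\begin{itemize}
\item[(a)] For every $x\in X_\epsilon$, the probability that
$(x,\xi)\in\mathcal G$ is at least $3/4$.
\item[(b)] For every Borel function $\varphi\geq0$ on $Y$ there is a Borel
function $\Gamma\geq0$ on $X_\epsilon\times\R^n$ with
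$$\iint\Gamma(x,\xi)\,d\mu(x)\,\gamma(\xi)\,d\xi\leq
K^{O(k)}\int_Y\varphi\,d\mu\;,$$
such that for every $(x,\xi)\in\mathcal G$ there is a chain $z_0,\ldots,z_q$
with $z_0=x$, $z_q\in Z_\xi$, $q\leq K^{O(k)}$ and
$\sum_{j<q}\varphi(z_j)\leq\Gamma(x,\xi)$.
\end{itemize}
\end{proposition}

The proof takes up the next three subsections.

\subsection{Oscillators: motions preserving volume and energy}

The construction of this subsection applies to any family $Q$ of at most
$2n+1$ normalized polynomials. For a vector $u$ of multipliers, write
$H_ux+L_u$ for the gradient of $\langle u,Q(x)\rangle$.

For $\lambda\in\R$ and $t\geq0$, let $a$ be the positive root of
$a^2+t^2\lambda a=1$, and let $b=t\sqrt a$. Thus
\begin{equation}\label{ab}
a=\sqrt{1+t^4\lambda^2/4}-t^2\lambda/2\;,\qquad a^2+\lambda b^2=1\;.
\end{equation}
The number $a$ is nonincreasing in $\lambda$, and for $\lambda,t>0$ it lies
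between $1/(1+t^2\lambda)$ and $1/(t^2\lambda)$. We use the same letters for
the symmetric matrices obtained by substituting $H_u$ for $\lambda$. For
$x,\zeta\in\R^n$ define
\begin{equation}\label{motion}
x'=x+b\zeta-b^2(1+a)^{-1}(H_ux+L_u)\;,\qquad
\zeta'=a\zeta-b\,(H_ux+L_u)\;.
\end{equation}

\begin{lemma}\label{osc}
For fixed $(u,t)$, the map $(x,\zeta)\mapsto(x',\zeta')$ is affine of
determinant $1$, with $\partial x'/\partial x=a$. It is the identity if $t=0$,
it sends $(x',-\zeta')$ to $(x,-\zeta)$, and
\begin{equation}\label{energy}
\langle u,Q(x')-Q(x)\rangle=\tfrac12\big(|\zeta|^2-|\zeta'|^2\big)\;.
\end{equation}
The point $x'$ is a smooth function of $(x,\zeta,u,t)$. If $n$, $|x|$,
$|\zeta|$, $|u|$ and $t$ are at most $A$, then $x'$ and its first derivatives
are bounded by $A^{O(1)}$.
\end{lemma}

\begin{proof}
In an orthonormal eigenbasis of $H_u$, the identities split into
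one-dimensional ones, for a potential $\lambda x^2/2+Lx$. If $\lambda\neq0$, we
move the origin to $-L/\lambda$. The formulas become $x'=ax+b\zeta$ and
$\zeta'=a\zeta-\lambda bx$, and all identities follow from
$a^2+\lambda b^2=1$. The case $\lambda=0$ follows by continuity.

The functions $a$, $b$ and $b^2/(1+a)$ are analytic in $(\lambda,t)$, and they
grow polynomially together with their first derivatives. It remains to recall
that a function which is Lipschitz on an interval acts on the symmetric
matrices with spectrum in that interval as a Lipschitz map for the
Hilbert--Schmidt norm, with the same constant.
\end{proof}

For large $t$ and $\lambda>0$, the factor $b$ is close to $\lambda^{-1/2}$. We
shall need a rational substitute whose degree does not depend on $K$. This is
possible because we can afford to lose a factor $K^{O(1/n)}$ in each of the $n$
directions. As in Newman's approximation \cite{Ne}, the poles form a geometric
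progression.

\begin{lemma}\label{rational}
There is a rational function $B$ of degree $O(n)$, without real poles, such
that $0<B\leq K^5$ and $|B'|\leq K^8B$ on $\R$, $B\geq K^{-4}$ on
$[-K^4,K^4]$, and
\begin{equation}\label{Bsqrt}
K^{-4/n}\leq\sqrt\lambda\,B(\lambda)\leq1\qquad
\mbox{for }K^{-2}\leq\lambda\leq K^4\;.
\end{equation}
\end{lemma}

\begin{proof}
The function $\psi(s)=e^{s/2}/(1+e^{2s})$ satisfies $|\psi'|\leq\frac32\psi$,
and its integral over $\R$ is $c=\pi/\sqrt2$. Put $\Delta=(\log K)/n$,
$\tau_j=e^{j\Delta}$ and
$$B(\lambda)=\frac{\Delta\,e^{-3\Delta/2}}{c}\sum_{|j|\leq8n}
\frac{\tau_j^{3/2}}{\tau_j^2+\lambda^2}\;.$$
For $\lambda>0$, the $j$-th term times $\sqrt\lambda$ is $\psi(s_j)$, where
$s_j=\log\lambda-j\Delta$. The number $\Delta\psi(s_j)$ is within a factor
$e^{3\Delta/2}$ of the integral of $\psi$ over $[s_j,s_j+\Delta]$. For
$\lambda$ as in (\ref{Bsqrt}), these intervals cover $[-4\log K,4\log K]$, over
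which the integral of $\psi$ is at least $c-3K^{-2}\geq c\,e^{-\Delta}$. This
proves (\ref{Bsqrt}). Since $B$ decreases with $|\lambda|$, we get
$B\geq B(K^4)\geq K^{-4}$ on $[-K^4,K^4]$, and
$B\leq B(0)\leq9K^4\log K\leq K^5$ everywhere. The logarithmic derivative of
the $j$-th term is bounded by $1/\tau_j\leq K^8$.
\end{proof}

\subsection{Continuation: forgetting the starting point}

Let $\mathcal U=[-K^3,K^3]^{k+1}$ and $T=K^7$. For $u\in\mathcal U$, the norms
of $H_u$ and $L_u$ are at most $K^4$. Put $g(\lambda)=\sqrt\lambda\,B(\lambda)$
for $\lambda\geq K^{-2}$, and $g(\lambda)=g(K^{-2})$ for smaller $\lambda$. In
the rest of this section, (\ref{motion}) is applied with the velocity
$$\zeta=g(H_u)\,\xi\;.$$
By (\ref{Bsqrt}) we have $|\zeta|\leq|\xi|$, and for fixed $u$ the density of
$\zeta$ is at most $K^4\gamma$.

Let $x\in X_\epsilon$ and $\xi\in\R^n$, and write $D=Q(x')-Q(x)$. A parameter
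$(u,t)\in\mathcal U\times[0,T]$ is \emph{admissible} for $(x,\xi)$ if
$$|D|\leq2K^{-2}\qquad\mbox{and}\qquad\langle u,D\rangle\geq-1\;.$$
In that case, using (\ref{energy}), we have
\begin{equation}\label{adm}
x'\in X_{3\epsilon/2}\;,\qquad\omega(x)\leq e\,\omega(x')\;,\qquad
\gamma(\xi)\leq\gamma(\zeta)\leq e\,\gamma(\zeta')\;.
\end{equation}

\begin{lemma}\label{cont}
Let $\mathcal N$ be the set of vertices of the cubical grid of mesh $K^{-C}$ on
$\mathcal U\times[0,T]$, where $C$ is a large enough absolute integer. If
$x\in X_\epsilon$ and $|\xi|^2\leq K$, there is a sequence of distinct
admissible vertices, starting with $t=0$ and ending with $t=T$, whose points
$x'$ form a chain.
\end{lemma}

\begin{proof}
Consider the continuous map $G(u,t)=u-K^5D$. It satisfies $G(u,0)=u$. At a
zero of $G$, Equation (\ref{energy}) gives
$|u|^2=K^5\langle u,D\rangle\leq K^6/2$. Hence $G$ has no zero on
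$\partial\mathcal U\times[0,T]$, and at each zero we have $|D|\leq K^{-2}$ and
$\langle u,D\rangle\geq0$. The continuation theorem of Leray and Schauder
\cite{LS} states that a homotopy with no zero on the boundary and with nonzero
degree has a connected set of zeros meeting both ends $t=0$ and $t=T$.

By Lemmas \ref{osc} and \ref{rational}, the functions $x'$, $D$ and
$\langle u,D\rangle$ are $K^{O(1)}$-Lipschitz in $(u,t)$. If $C$ is large, all
vertices of the closed cells meeting this connected set are therefore
admissible, and $x'$ varies by at most $K^{-3}$ on each cell. The union of
these cells is connected, and so is the graph formed by their edges.
\end{proof}

The grid has $K^{O(k)}$ vertices and does not depend on $(x,\xi)$. So it is
enough to control the congestion at one vertex at a time.

\begin{lemma}\label{cong}
Fix $(u,t)$ and a Borel function $\varphi\geq0$ on $Y$. Integrating over the
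pairs $(x,\xi)$ for which $(u,t)$ is admissible, we have
$$\iint\varphi(x')\,d\mu(x)\,\gamma(\xi)\,d\xi\leq
e^2K^4\int_Y\varphi\,d\mu\;.$$
\end{lemma}

\begin{proof}
Passing from $\xi$ to $\zeta$ costs a factor $K^4$. By (\ref{adm}), the
integrand is then at most $e^2\varphi(x')\omega(x')\gamma(\zeta')$. Finally
$dx\,d\zeta=dx'\,d\zeta'$.
\end{proof}

For an integer $m$, let $\mathcal G$ be the set of
$(x,\xi)\in X_\epsilon\times\R^n$ such that $|\xi|^2\leq K$ and such that, for
every admissible vertex $(u,T)\in\mathcal N$, the matrix $H_u$ has at most $m$
eigenvalues in $(-\infty,2K^{-2})$, counted with multiplicity.

\begin{lemma}\label{index}
One can choose $1\leq m\leq n$ with $m=O(k)$ so that property (a) of
Proposition \ref{chains} holds.
\end{lemma}

\begin{proof}
The probability that $|\xi|^2>K$ is at most $n/K\leq1/8$. Fix $x$ and a vertex
$(u,T)$ for which $H_u$ has more than $m$ eigenvalues below $2K^{-2}$. In each
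of the corresponding directions,
$$b^2=T^2a\geq\frac{T^2}{1+2T^2K^{-2}}\geq\frac{K^2}3\;.$$
If the vertex is admissible then $|x'|\leq2$. This confines $m$ coordinates of
$\zeta$ to given intervals of length $4\sqrt3/K$, which has probability at most
$K^4(3/K)^m$. For a suitable $m=O(k)$, the sum over the $K^{O(k)}$ vertices is
at most $1/8$. If this $m$ exceeds $n$, we take $m=n$, and the condition on the
eigenvalues is empty.
\end{proof}

\subsection{Few variables: climbing to a critical point}

Let $\eta=K^{-14}$. For a subset $I$ of $\{1,\ldots,n\}$ with $m$ elements, let
$\R^I\subset\R^n$ be the corresponding coordinate subspace. For
$\theta=(u,\nu,w)\in\R^{k+1}\times\R^m\times\R^I$ define
$$y_I(\theta,\xi)=B(H_u)\,\xi-H_u(H_u^2+\eta^2)^{-1}L_u+\Psi w\;,\qquad
\Psi=\sum_{j=1}^m\eta^2\big((H_u-\nu_j)^2+\eta^2\big)^{-1}\;,$$
and
$$V_I(\theta,\xi)=\omega\big(y_I(\theta,\xi)\big)\,\det B(H_u)\;.$$
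The parameter $\theta$ has $O(k)$ coordinates. For fixed $\theta$, the change
of variables $\xi\mapsto y_I(\theta,\xi)$ gives, for $\varphi\geq0$ extended by
zero outside $Y$,
\begin{equation}\label{change}
\int\varphi\big(y_I(\theta,\xi)\big)\,V_I(\theta,\xi)\,d\xi=
\int_Y\varphi\,d\mu\;.
\end{equation}

\begin{lemma}\label{land}
Let $(x,\xi)\in\mathcal G$ and let $(u,T)\in\mathcal N$ be admissible. There
are $I$ and $\theta=(u,\nu,w)$, with all coordinates in $[-K^{19},K^{19}]$,
such that $|x'-y_I(\theta,\xi)|\leq K^{-3}$.
\end{lemma}

\begin{proof}
Let $y^0$ be the sum of the first two terms of $y_I$, and work in an
orthonormal eigenbasis of $H_u$. For an eigenvalue $\lambda\geq K^{-2}$ we have
$a\leq K^{-12}$ and $B(\lambda)\leq K$. With $L_i$ denoting the coordinate of
$L_u$, the corresponding coordinates of $x'$ and $y^0$ are
$$x'_i=ax_i-(1-a)\frac{L_i}\lambda+\sqrt{1-a^2}\,B(\lambda)\,\xi_i\;,\qquad
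y^0_i=B(\lambda)\,\xi_i-\frac{\lambda L_i}{\lambda^2+\eta^2}\;.$$
So the part of $x'-y^0$ in these directions has norm at most
$K^{-12}(2+K^6+K^2)+K^{10}\eta^2\leq K^{-5}$. The remaining part $v$ satisfies
$|v|\leq2+K^6+K^4/(2\eta)\leq K^{18}$.

Let $\nu_1,\ldots,\nu_m$ be the eigenvalues below $K^{-2}$, completed by zeros.
Then $\Psi\geq1$ on the span of their eigenvectors, so $v=\Psi\tilde v$ with
$|\tilde v|\leq|v|$. Let $\Pi$ be the spectral projection of $H_u$ for
$(-\infty,2K^{-2})$. We have $v=\Pi\Psi\tilde v$, and $\Pi\Psi$ has rank at
most $m$.

Return to the standard basis. Among the columns of $\Pi\Psi$, choose a basis of
its image which spans the largest volume, and let $I$ contain their indices. By
Cramer's rule, every column is a combination of the chosen ones with
coefficients in $[-1,1]$. Hence $v=\Pi\Psi w$ for some $w\in\R^I$ with
$|w|\leq n|\tilde v|\leq K^{19}$. The norm of $(1-\Pi)\Psi$ is at most
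$m\eta^2K^4\leq K^{-23}$, so $|\Psi w-v|\leq K^{-4}$.
\end{proof}

Next we bound the mass which lands at a given place. For $y\in\R^n$, let
$A(u,\xi,y)$ be the set of $x\in X_\epsilon$ such that $(u,T)$ is admissible
for $(x,\xi)$ and $|x'-y|\leq2K^{-3}$.

\begin{lemma}\label{mass}
If $u\in\mathcal U$ and $H_u$ has at most $m$ eigenvalues below $K^{-2}$, then
$$\mu\big(A(u,\xi,y)\big)\,\gamma(\xi)\leq K^{O(k)}\,\omega(y)\det B(H_u)\;.$$
\end{lemma}

\begin{proof}
By (\ref{adm}), the left-hand side is at most
$e^3\omega(y)\int\gamma(\zeta')\,dx$, where $x$ runs over the cube $[-2,2]^n$
in an orthonormal eigenbasis of $H_u$. This integral is a product of $n$
one-dimensional ones, since $\zeta'_i=a\zeta_i-b(\lambda x_i+L_i)$. For
$\lambda\geq K^{-2}$ the factor is at most
$$\frac1{b\lambda}=\frac1{\sqrt\lambda\,\sqrt{1-a^2}}\leq
\Big(1+\frac1n\Big)K^{4/n}B(\lambda)\;.$$
Each of the at most $m$ other factors is at most $2\leq2K^4B(\lambda)$.
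\end{proof}

In view of (\ref{change}), this mass can travel without congestion through the
parameters where $V_I$ is not much smaller than at the landing place.

\begin{lemma}\label{climb}
Fix $I$ and $\xi$. There is a set $\Sigma_{I,\xi}$ of at most $(dn)^{O(k)}$
parameters, mapped into $X_{3\epsilon}$ by $y_I$, with the following property.
Let $\theta_*$ have all coordinates in $[-K^{19},K^{19}]$ and satisfy
$y_I(\theta_*,\xi)\in X_{2\epsilon}$. Then $\theta_*$ belongs to a connected
set $\mathcal C$ which meets $\Sigma_{I,\xi}$, and on which all coordinates are
in $[-K^{20},K^{20}]$, $y_I\in X_{3\epsilon}$ and
$V_I\geq K^{-O(k)}V_I(\theta_*,\xi)$.
\end{lemma}

\begin{proof}
Let
$$\chi(\theta)=\prod_{i=0}^\ell\big(3\epsilon-Q_i(y_I(\theta,\xi))\big)\,
\prod_j(K^{40}-\theta_j^2)\;,$$
and let $\mathcal D$ be the bounded open set where all factors are positive.
The function $W=\chi V_I$ is smooth, positive on $\mathcal D$ and zero on its
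boundary. We form $\Sigma_{I,\xi}$ by taking one point in each connected
component of the set of critical points of $W$ in $\mathcal D$.

The coordinates of $y_I$ and the function $\det B(H_u)$ are rational functions
of $\theta$ of degree $O(n^2)$, with a common denominator which has no real
zero. Where $\chi\neq0$, the equation $\nabla W/W=0$ is therefore a system of
polynomial equations of degree $O((d+k)n^2)$. One more variable and one more
equation express $\chi\neq0$, and $\mathcal D$ is open and closed in
$\{\chi\neq0\}$. A real algebraic set given by equations of degree at most
$\delta$ in $s$ variables has at most $\delta(2\delta-1)^{s-1}$ components
\cite{Mi}. Here $s=O(k)$, which gives the bound on $\Sigma_{I,\xi}$. The
components of the critical set are semialgebraic, so $W$ is constant on each of
them.

Let $\mathcal C$ be the component of $\theta_*$ in the compact set
$\{\theta\in\mathcal D\mid W(\theta)\geq W(\theta_*)\}$. A point where
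$W|_{\mathcal C}$ is maximal is critical, since otherwise a short segment in
the direction of the gradient would stay in $\mathcal C$ and increase $W$. The
whole component of the critical set through this point lies in $\mathcal C$, so
$\mathcal C$ meets $\Sigma_{I,\xi}$. The bound on $V_I$ holds because
$\chi(\theta_*)\geq\epsilon^{k+1}$, while $\chi\leq K^{O(k)}$ on $\mathcal D$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{chains}]
Let $Z_\xi$ be the set of the points $y_I(\theta,\xi)$ with
$\theta\in\Sigma_{I,\xi}$. There are at most $n^m$ sets $I$, so $Z_\xi$ has at
most $(dn)^{O(k)}$ points. Property (a) is Lemma \ref{index}.

Let $\mathcal N'$ be the set of vertices of a cubical grid on the cube of the
parameters $\theta$ with coordinates in $[-K^{20},K^{20}]$. By Lemma
\ref{rational}, a mesh $K^{-O(1)}$ ensures that on each cell $\log\det B(H_u)$
varies by at most $1$, and $y_I$ by at most $K^{-3}$ whenever $|\xi|^2\leq K$.
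This grid has $K^{O(k)}$ vertices.

Let $(x,\xi)\in\mathcal G$. Lemma \ref{cont} gives a chain from $x$ to the
point $x'$ of an admissible vertex $(u,T)$. Lemma \ref{land} gives $I$ and
$\theta_*$, and $y_I(\theta_*,\xi)\in X_{2\epsilon}$ by (\ref{adm}). Let
$\mathcal C$ be as in Lemma \ref{climb}, and let $\theta_0$ be a vertex of a
cell containing $\theta_*$. Follow edges of the cells meeting $\mathcal C$,
without repeating a vertex, from $\theta_0$ to a cell containing a point of
$\Sigma_{I,\xi}$, and finish at that point. The images under $y_I$ extend our
chain to a point of $Z_\xi$. We have $x\in A(u,\xi,y_I(\theta_0,\xi))$. By
Lemmas \ref{mass} and \ref{climb}, every vertex $\theta$ on the way satisfies
\begin{equation}\label{room}
y_I(\theta,\xi)\in Y\;,\qquad
\mu\big(A(u,\xi,y_I(\theta_0,\xi))\big)\,\gamma(\xi)\leq
K^{C'k}\,V_I(\theta,\xi)\;,
\end{equation}
for an absolute constant $C'$.

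Now define $\Gamma=\Gamma_1+\Gamma_2$ on all of $X_\epsilon\times\R^n$. The
term $\Gamma_1(x,\xi)$ is the sum of $\varphi(x')$ over all admissible vertices
of $\mathcal N$. The term $\Gamma_2(x,\xi)$ is the sum of
$\varphi(y_I(\theta,\xi))$ over all $I$, all $(u,T)\in\mathcal N$ and all
$\theta_0,\theta\in\mathcal N'$ for which (\ref{room}) holds and
$x\in A(u,\xi,y_I(\theta_0,\xi))$. Then $\Gamma$ dominates the sum along the
chain. Both sums have $K^{O(k)}$ possible terms. The integral of a term of
$\Gamma_1$ is bounded by Lemma \ref{cong}. For a term of $\Gamma_2$, we
integrate first in $x$ and use (\ref{room}), then in $\xi$ and use
(\ref{change}). The result is at most $K^{C'k}\int_Y\varphi\,d\mu$.
\end{proof}

\subsection{From chains to Poincar\'e inequalities}

\begin{theorem}\label{key}
There are $N\leq(dn)^{O(k)}$ and $\Lambda\leq(n/\epsilon)^{O(k)}$ such that the
inequality
\begin{equation}\label{poinc}
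\int_{X_\epsilon}|f|^p\,d\mu\leq\Lambda\int_{X_{4\epsilon}}|\nabla f|^p\,d\mu
\end{equation}
holds
\begin{itemize}
\item[(a)] with $p=2$, for some nonzero $f$ in any $N$-dimensional space of
locally Lipschitz functions on $X_{4\epsilon}$;
\item[(b)] with $p=1$, for at least one of any $N$ locally Lipschitz functions
on $X_{4\epsilon}$ whose pairwise products vanish.
\end{itemize}
\end{theorem}

\begin{proof}
Take $N=2N_0$. There is nothing to prove if one of the candidates vanishes on
$X_\epsilon$. Otherwise, let $f_1,\ldots,f_N$ be a basis which is orthonormal
in $L^2(X_\epsilon,\mu)$ in case (a), and the given functions normalized in
$L^1(X_\epsilon,\mu)$ in case (b). Consider $f=(f_1,\ldots,f_N)$ as a map to
Euclidean space, and let $|\nabla f|$ be the Hilbert--Schmidt norm of its
derivative. In both cases $\int_{X_\epsilon}|f|^pd\mu=N$. For every subspace
$E\subset\R^N$ of dimension at most $N_0$, we have
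\begin{equation}\label{far}
\int_{X_\epsilon}\dist(f(x),E)^p\,d\mu=\sum_{j=1}^N\dist(e_j,E)^p\geq
\sum_{j=1}^N\dist(e_j,E)^2\geq\frac N2\;,
\end{equation}
where $(e_j)$ is the standard basis.

Put $\rho=K^{-2}$ and $\mathcal E=\int_{X_{4\epsilon}}|\nabla f|^pd\mu$. For
$z\in Y$, let $\bar f(z)$ be the Lebesgue average of $f$ over the ball of
centre $z$ and radius $\rho$, and let $h(z)$ be the average of $|\nabla f|$
over the concentric ball of radius $(1+1/n)\rho$. These balls lie in
$X_{4\epsilon}$, the ratio of their volumes is at most $e$, and $\omega$ varies
on them by a factor at most $e$. Hence
$$\int_Yh^p\,d\mu\leq e\,\mathcal E\;,\qquad
\int_{X_\epsilon}|f-\bar f|^p\,d\mu\leq e\,\mathcal E\;.$$
Since $2K^{-3}\leq\rho/n$, consecutive points $z,z'$ of a chain satisfy
$|\bar f(z')-\bar f(z)|\leq2eK^{-3}h(z)\leq h(z)$.

Apply Proposition \ref{chains} to $\varphi=h^p$, and let $E_\xi$ be the span of
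$\bar f(Z_\xi)$. For $(x,\xi)\in\mathcal G$, summing along the chain gives
$$\dist(f(x),E_\xi)^p\leq2|f(x)-\bar f(x)|^p+K^{O(k)}\,\Gamma(x,\xi)\;.$$
For the other pairs we bound the left-hand side by $|f(x)|^p$. We insert these
bounds in (\ref{far}) and then average over $\xi$. This gives
$N/2\leq N/4+K^{O(k)}\mathcal E$. As $|\nabla f|^p\leq\sum_j|\nabla f_j|^p$,
one of the $f_j$ satisfies (\ref{poinc}).
\end{proof}

\section{Smooth complete intersections}

In this section $1\leq k<n$, and $Q=(Q_1,\ldots,Q_k)$ is a family of normalized
polynomials. Let $M$ be a nonempty union of connected components of $\{Q=0\}$,
contained in the closed unit ball, along which the gradients $\nabla Q_i$ are
linearly independent. The \emph{condition number} of $M$ is the least
$\kappa\geq1$ such that
$$\Big|\sum_{i=1}^kv_i\nabla Q_i(x)\Big|\geq|v|/\kappa\qquad
\mbox{for all }x\in M\mbox{ and }v\in\R^k\;.$$
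We give $M$ the induced Riemannian metric.

\subsection{Functions: eigenvalues and isoperimetry}

Put $\rho=1/(4n^2\kappa)$ and $\delta=\rho/(2\kappa)$, and let $U$ be the open
$\rho$-neighbourhood of $M$.

\begin{lemma}\label{tube}
The map $(x,v)\mapsto x+v$ is a diffeomorphism from the set of normal vectors
of length less than $\rho$ onto $U$, with Jacobian between $1/2$ and $2$. The
derivative of the projection $\pi:U\to M$ has norm at most $1+1/n$. The set
$U\cap\{|Q|<\delta\}$ is open and closed in $\{|Q|<\delta\}$.
\end{lemma}

\begin{proof}
For $x,y\in M$, Taylor's formula shows that the distance from $y-x$ to $T_xM$
is at most $\kappa\sqrt k\,|y-x|^2/2$. By Federer's criterion \cite[Theorem
4.18]{Fe}, this means that the reach of $M$ is at least
$1/(\kappa\sqrt k)\geq4n\rho$. In particular the principal curvatures are
bounded by $1/(4n\rho)$, and the first two assertions follow. For a normal
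vector $v$ of length $\rho$ we have
$|Q(x+v)|\geq\rho/\kappa-\sqrt k\rho^2/2\geq\delta$, which proves the last one.
\end{proof}

For a function or a differential form $\alpha$ on $M$, define $\tilde\alpha$ on
$\{|Q|<\delta\}$ to be $\pi^*\alpha$ inside $U$ and zero outside. This
extension preserves smoothness and commutes with the exterior derivative $\dd$.
Its norm in $L^2$ is $O(1)$ in all degrees, because $(1+1/n)^n\leq e$.

\begin{theorem}\label{functions}
There is an integer $N\leq n^{O(k)}$, depending only on $n$ and $k$, such that
the $N$-th eigenvalue of the Laplacian on the functions of $M$ satisfies
$$\lambda_N\geq(n\kappa)^{-O(k)}\;.$$
Among any $N$ disjoint open subsets of $M$ with smooth boundary, there is one,
$S$, such that
$\mathrm{area}(\partial S)\geq(n\kappa)^{-O(k)}\,\mathrm{vol}(S)$.
\end{theorem}

\begin{proof}
We use Theorem \ref{key} with the $2k$ polynomials $\pm Q_i$, all taken as
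constraints, with $F=0$ and with $\epsilon=\delta/(4n)$. Then
$X_{4\epsilon}\subset\{|Q|<\delta\}$, and $X_\epsilon$ contains the
$\epsilon/4$-neighbourhood of $M$. By Lemma \ref{tube}, a Lipschitz function
$f$ on $M$ satisfies
$$\int_{X_\epsilon}|\tilde f|^p\geq(n\kappa)^{-O(k)}\int_M|f|^p\;,\qquad
\int_{X_{4\epsilon}}|\nabla\tilde f|^p\leq8\int_M|\nabla f|^p$$
for $p=1,2$. The first assertion follows from (a), applied to the extensions of
the first $N$ eigenfunctions. For the second, apply (b) to the extensions of
the functions $\min(1,\dist(\cdot,M\setminus S)/t)$, where the distance is
geodesic, and let $t$ tend to $0$.
\end{proof}

\subsection{Forms: a homotopy to a Hilbert--Schmidt operator}

For forms we keep the motion (\ref{motion}), and we replace the continuation
theorem by integration against a Thom form. The motion expands forms in the
unstable directions, but it spreads out mass at exactly the same rate. This is
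the mechanism behind the harmonic oscillator in Witten's approach to Morse
theory \cite{Wi}.

\begin{proposition}\label{homotopy}
There are operators $\mathcal R$ and $\mathcal J$ on the smooth differential
forms of $M$ such that
$$\mathrm{id}=\mathcal R+\dd\mathcal J+\mathcal J\dd\;,$$
and such that, on the $L^2$ forms of all degrees together, the Hilbert--Schmidt
norm of $\mathcal R$ and the operator norm of $\mathcal J$ are at most
$(n\kappa)^{O(k)}$.
\end{proposition}

\begin{proof}
In this proof $K=100n/\delta$, $T=3n$ and $W=U\cap\{|Q|<\delta/2\}$. The
velocity $\zeta$ is a standard Gaussian vector conditioned on $|\zeta|^2\leq K$,
so its density is at most $2\gamma$.\par\medskip

\emph{The homotopy.} For fixed $\zeta$, consider $x'$ and $G=u-K^5D$, where
$D=Q(x')-Q(x)$, as maps of $(x,u,t)\in W\times\R^k\times[0,T]$. Where
$|G|\leq1$, Equation (\ref{energy}) gives
$|u|^2-|u|\leq K^5\langle u,D\rangle\leq K^6/2$. There we have
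\begin{equation}\label{supp}
|u|\leq K^3\;,\qquad\langle u,D\rangle\geq-1\;,\qquad|D|\leq2K^{-2}\;,\qquad
|Q(x')|<\delta\;.
\end{equation}
Let $\tau$ be a smooth $k$-form on $\R^k$ of integral $1$, supported in the
unit ball, whose coefficient is bounded by $K^{O(k)}$. For a form $\alpha$ on
$M$, the form $G^*\tau\wedge(x')^*\tilde\alpha$ is well defined and smooth by
(\ref{supp}), and its support is bounded in $u$. Integrate it along the fibre
$\R^k\times\{t\}$ and average over $\zeta$, to get a form $R_t\alpha$ on $W$.
Define $J\alpha$ in the same way with the fibre $\R^k\times[0,T]$. Since
$G^*\tau$ is closed, Stokes' formula gives, with the usual sign conventions,
$$R_0-R_T=\dd J+J\dd\;.$$
At $t=0$ we have $x'=x$ and $G=u$, so $R_0\alpha=\pi^*\alpha$.\par\medskip

\emph{The integrands.} Let $a_1,\ldots,a_n$ be the eigenvalues of $a$, and let
$\wedge a$ be the map induced by $a$ on the exterior algebra of $\R^n$. The
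integrands defining $R_T\alpha(x)$ and $J\alpha(x)$ have the form
$\mathcal A\,\tilde\alpha(x')$, and they vanish unless (\ref{supp}) holds and
$x'\in U$. The linear map $\mathcal A$ is a sum of $K^{O(k)}$ products
$\mathcal A_1(\wedge a)\mathcal A_2$. Here $\mathcal A_2$ is composed of at
most $k+1$ contractions with vectors $\partial x'/\partial u_i$ or
$\partial x'/\partial t$. The map $\mathcal A_1$ is, up to sign, the
coefficient of $\tau$ times $k$ factors, each of which is a derivative of some
$G_i$ in $(u,t)$ or the exterior multiplication by some
$\partial G_i/\partial x$. By Lemma \ref{osc}, the operator norms of
$\mathcal A_1$ and $\mathcal A_2$ are at most $K^{O(k)}$. Therefore
\begin{equation}\label{Abounds}
\|\mathcal A\|\leq K^{O(k)}\prod_i\max(1,a_i)\;,\qquad
\|\mathcal A\|_{HS}^2\leq K^{O(k)}\prod_i(1+a_i^2)\;.
\end{equation}

Fix $u$ and $t>0$, and use $x'$ instead of $\zeta$ as the variable of
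integration. Then $\gamma(\zeta)\,d\zeta=P(x,x')\,dx'$, where
$P(x,x')=\gamma(\zeta)/\det b$. By Lemma \ref{osc},
$P(x',x)=\gamma(\zeta')/\det b$. Where (\ref{supp}) holds, Equation
(\ref{energy}) gives $P(x,x')\leq eP(x',x)$, that is
$$P(x,x')\leq\sqrt e\,S(x,x')\;,\qquad\mbox{where }
S(x,x')=\sqrt{P(x,x')P(x',x)}\;.$$
In an orthonormal eigenbasis of $H_u$, the kernel $P$ is a product of
one-dimensional kernels $p_i(s,s')$. As a function of $s'$, the kernel $p_i$ is
the Gaussian density of variance $t^2a_i$ and of mean $a_is$ plus a constant.
\par\medskip

\emph{The norm of $J$.} We have $\int p_i(s,s')\,ds'=1$ and
$\int p_i(s,s')\,ds=1/a_i$. The Cauchy--Schwarz inequality can be applied to
$\iint\sqrt{p_i(s,s')p_i(s',s)}\,f_1(s)f_2(s')\,ds\,ds'$ in two ways, by
pairing $f_1$ with one square root or with the other. It shows that the kernel
$\sqrt{p_i(s,s')p_i(s',s)}$ has norm at most $\min(1,1/a_i)$ on $L^2(\R)$. So
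$S$ has norm at most $\prod_i\min(1,1/a_i)$ on $L^2(\R^n)$, which cancels the
first product in (\ref{Abounds}). Integrating over $|u|\leq K^3$ and $t\leq T$,
we get $\|J\|\leq K^{O(k)}$.\par\medskip

\emph{The norm of $R_T$.} Both $x$ and $x'$ lie in the ball of radius $2$. For
fixed $u$, the square of the Hilbert--Schmidt norm of the integrand is thus at
most $K^{O(k)}\prod_ih_i$, where
$$h_i=(1+a_i^2)\iint_{[-2,2]^2}p_i(s,s')\,p_i(s',s)\,ds\,ds'\leq
(1+a_i^2)\min\Big(\frac1{|1-a_i^2|},\frac{16}{2\pi T^2a_i}\Big)\;.$$
The first bound is the integral over $\R^2$, computed with the variables
$s'-a_is$ and $s-a_is'$. The second uses the maximum of $p_i$. If
$1/n\leq a_i\leq n$, the second bound gives $h_i\leq6n/T^2\leq1$. Otherwise the
first gives $h_i\leq(n^2+1)/(n^2-1)$. So $\prod_ih_i\leq3$, and integration in
$u$ yields $\|R_T\|_{HS}\leq K^{O(k)}$.\par\medskip

\emph{Back to $M$.} For $v\in\R^k$ with $|v|\leq K^{-2}$, the map
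$s_v(x)=x+\sum_iv_i\nabla Q_i(x)$ sends $M$ into $W$. It satisfies
$\pi\circ s_v=\mathrm{id}$, and its derivative has norm at most $1+1/n$. By
Lemma \ref{tube}, the map $(x,v)\mapsto s_v(x)$ is injective, with Jacobian at
least $\kappa^{-k}/2$. Hence the average $\Theta$ of the operators $s_v^*$ has
norm at most $K^{O(k)}$ from the $L^2$ forms of $W$ to those of $M$. It
commutes with $\dd$, and $\Theta R_0=\mathrm{id}$. We take
$\mathcal R=\Theta R_T$ and $\mathcal J=\Theta J$.
\end{proof}

\begin{theorem}\label{forms}
There is an absolute constant $C$ such that the Hodge Laplacian of $M$, on the
forms of all degrees together, has at most $(n\kappa)^{Ck}$ eigenvalues in
$[0,(n\kappa)^{-Ck}]$, counted with multiplicity.
\end{theorem}

\begin{proof}
Let $A=(n\kappa)^{O(k)}$ bound both norms in Proposition \ref{homotopy}. An
eigenform $\alpha$ of norm $1$ and eigenvalue $\lambda\leq1/(16A^2)$ satisfies
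$$1=\langle\mathcal R\alpha,\alpha\rangle+
\langle\mathcal J\alpha,\dd^*\alpha\rangle+
\langle\mathcal J\dd\alpha,\alpha\rangle\leq\|\mathcal R\alpha\|+2A\sqrt\lambda
\leq\|\mathcal R\alpha\|+\tfrac12\;.$$
The sum of $\|\mathcal R\alpha\|^2$ over an orthonormal family is at most
$A^2$. So such a family of eigenforms has at most $4A^2$ members.
\end{proof}

For fixed $k$, the condition number is polynomial in $n$ for most systems near
any given one. Indeed, suppose that $Q(x)=0$, $|x|\leq1$, and that
$w=\sum_iv_i\nabla Q_i(x)$ has norm at most $t$ for a unit vector $v$.
Subtracting $v_i\langle w,\cdot-x\rangle$ from $Q_i$ makes $x$ a singular zero.
So $Q$ is within $2t$ of the discriminant hypersurface, whose degree is
$n^{O(k)}$ \cite{Be}. The $t$-neighbourhood of a hypersurface of degree $D$ in
$\R^s$ fills a fraction $O(sDt/\sigma)$ of any ball of radius $\sigma$
\cite{BL}. Hence, if the coefficients are perturbed uniformly in a ball of
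radius $\sigma<1$ and normalized again, then $\kappa\leq n^{O(k)}\sigma^{-2}$
with probability at least $1-\sigma$.

\section{Domains defined by quadratic inequalities and Gibbs measures}

We return to the notation $Q=(Q_0,\ldots,Q_k)$ and $X_s$ of Section 2, and we
consider the domain
$$\Omega=X_0=\{x\in\R^n\mid|x|<1,\ Q_1(x)<0,\ldots,Q_\ell(x)<0\}\;.$$
We assume that $\Omega$ is nonempty and that $\kappa\geq1$ has the following
property: at every point $x$ with $\max_{i\leq\ell}Q_i(x)\leq1/\kappa$, there
is a unit vector $v$ such that $\langle v,\nabla Q_i(x)\rangle\leq-1/\kappa$
for all $i\leq\ell$ with $Q_i(x)\geq-1/\kappa$. By compactness, such a $\kappa$
exists if the quadrics $Q_0=0,\ldots,Q_\ell=0$ have normal crossings in the
closed ball. For the ball itself ($\ell=0$) we can take $\kappa=4$.

Let $F$ be a polynomial of degree at most $d$ with $|\nabla F|\leq\beta$ on
$[-5,5]^{k+1}$, where $\beta\geq1$, and let $d\mu=e^{-F(Q)}dx$. Let $\lambda_j$
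be the $j$-th min-max value of the quotient
$\int_\Omega|\nabla f|^2d\mu/\int_\Omega f^2d\mu$. These are the eigenvalues of
the Langevin diffusion for $\mu$ with reflection at the boundary. For $F=0$
they are the Neumann eigenvalues of $\Omega$.

\begin{theorem}\label{domains}
There is an integer $N\leq(dn)^{O(k)}$, independent of $\kappa$ and $\beta$,
such that
$$\lambda_N\geq(n\kappa\beta)^{-O(k)}\;.$$
Among any $N$ Lipschitz functions on $\Omega$ whose pairwise products vanish,
one satisfies
$\int_\Omega|f|\,d\mu\leq(n\kappa\beta)^{O(k)}\int_\Omega|\nabla f|\,d\mu$.
\end{theorem}

\begin{proof}
Make a Borel choice of the unit vectors in the assumption, extend it by zero,
and average it over balls of radius $1/(10\kappa)$. We get a
$10n\kappa$-Lipschitz vector field $v$ with $|v|\leq1$. It satisfies
$\langle v(x),\nabla Q_i(x)\rangle\leq-9/(10\kappa)$ whenever
$x\in X_{1/(2\kappa)}$, $i\leq\ell$ and $Q_i(x)\geq-1/(2\kappa)$.

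Put $t_0=1/(100n^2\kappa\beta)$ and $\epsilon=t_0/(8\kappa)$. For
$0\leq t\leq t_0$, the map $\psi_t=\mathrm{id}+tv$ is injective and
$2$-Lipschitz, its Jacobian is between $1/2$ and $2$, and on $X_{4\epsilon}$ it
changes $e^{-F(Q)}$ by a factor at most $e$. Let $x\in X_{4\epsilon}$ and
$i\leq\ell$. If $Q_i(x)\geq-1/(2\kappa)$, then
$Q_i(\psi_t(x))\leq Q_i(x)-t/(2\kappa)$. Otherwise
$Q_i(\psi_t(x))\leq Q_i(x)+3t<0$. Hence $\psi_t(\Omega)\subset\Omega$ and
$\psi_{t_0}(X_{4\epsilon})\subset\Omega$.

Let $f$ be locally Lipschitz on $\Omega$, and put $\hat f=f\circ\psi_{t_0}$.
Integrating $\nabla f$ along the segments $t\mapsto\psi_t(x)$ and changing
variables, we obtain, for $p=1,2$ and with respect to $\mu$,
$$\|f\|_{L^p(\Omega)}\leq\|\hat f\|_{L^p(X_\epsilon)}+
O(1)\,\|\nabla f\|_{L^p(\Omega)}\;,\qquad
\|\nabla\hat f\|_{L^p(X_{4\epsilon})}\leq O(1)\,\|\nabla f\|_{L^p(\Omega)}\;.$$
Every $N$-dimensional space contains a nonzero $f$ for which $\hat f$ satisfies
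(\ref{poinc}) with $p=2$. This is trivial if $f\mapsto\hat f$ has a kernel on
that space, and it is Theorem \ref{key}(a) otherwise. The bound on $\lambda_N$
follows. The second assertion follows in the same way from Theorem
\ref{key}(b).
\end{proof}

\section{Two examples}

The first example has many bottlenecks, although it is connected and well
conditioned. A very small change in the radius of a sphere of large dimension
is enough to create a neck.

\begin{proposition}
Let $q\geq1$ and $r$ be integers, with $r$ large enough, and let $k=3q$ and
$n=q(r^4+r+2)$. There is a connected smooth complete intersection of $k$
quadrics in the closed unit ball of $\R^n$, with $\kappa=O(\sqrt k)$, whose
Laplacian on functions has at least $(n/k)^{k/12}$ eigenvalues below
$k^2e^{-c\sqrt{n/k}}$. Here $c>0$ is an absolute constant.
\end{proposition}

\begin{proof}
Let $M_1$ be the set of $(z,s,y)\in\R^r\times\R\times\R^{r^4+1}$ such that
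$$|z|^2=1\;,\qquad s=\sum_{i=1}^r\frac ir\,z_i^2\;,\qquad
|y|^2=2-\sum_{i=1}^r\frac{i^2}{r^2}\,z_i^2+s^2\;.$$
The last equation says that $|y|^2=2-V(z)$, where
$V(z)=\sum_i(i/r-s)^2z_i^2\leq1$. So $M_1$ is diffeomorphic to a product of two
spheres, and it lies in the ball of radius $2$. The Jacobian matrix is block
triangular, and its singular values are between two positive absolute
constants. The image of the volume of $M_1$ on the sphere $|z|=1$ has a density
proportional to $(2-V)^{r^4/2}$, up to a factor between $1$ and $O(1)$.

Let $\psi$ be a smooth function equal to $1$ on $[-1/4,1/4]$ and supported in
$(-1/2,1/2)$. The functions $f_j=\psi(rs-j)$, for $j=1,\ldots,r$, have disjoint
supports, and $|\nabla f_j|=O(r)$. Where $\nabla f_j\neq0$, we have
$|i/r-s|\geq1/(4r)$ for all $i$, so $V\geq1/(16r^2)$. On the cap
$|z-e_j|\leq1/(8r)$, whose relative area is at least $r^{-O(r)}$, we have
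$f_j=1$ and $V\leq1/(64r^2)$. The Rayleigh quotient of $f_j$ is therefore at
most $r^{O(r)}e^{-r^2/100}\leq e^{-cr^2}$.

Take the product of $q$ copies of $M_1$ and shrink it by the factor
$2\sqrt q$. The products of the $f_j$ are $r^q$ functions with disjoint
supports and with Rayleigh quotients at most $4q^2e^{-cr^2}$. We conclude by
noting that $r^4\geq n/k$.
\end{proof}

The second example shows that, unlike the Betti numbers and the geodesic
diameter, the Hodge spectrum obeys no polynomial bound which is uniform in the
coefficients. It uses collapsing, a known source of small eigenvalues on forms
\cite{CC}.

\begin{proposition}\label{collapse}
For every integer $r\geq3$ and every $\lambda>0$, there is a compact smooth
complete intersection of $21$ quadrics in the unit ball of $\R^{4r+27}$ whose
Hodge Laplacian on $(r-1)$-forms has at least $2^r$ eigenvalues in
$[0,\lambda]$.
\end{proposition}

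\begin{proof}
Let $h_1,\ldots,h_{3r}$ be the affine functions $x_i$ and $x_i\pm2$ on $\R^r$.
We use auxiliary variables $z\in\R^{3r}$ and $m_1,\ldots,m_4,s,p\in\R$, and we
put $m_0=1$. Consider the ten equations
\begin{gather*}
\sum_jj^iz_j^2=m_i\quad(0\leq i\leq4)\;,\qquad
m_{i+2}-s\,m_{i+1}+p\,m_i=0\quad(0\leq i\leq2)\;,\\
\sum_jz_jh_j(x)=0\;,\qquad\sum_jj\,z_jh_j(x)=0\;.
\end{gather*}
The first eight imply $\sum_j(j^2-sj+p)^2z_j^2=0$, so $z$ has one or two
nonzero coordinates. The last two then force $h_j(x)=0$ whenever $z_j\neq0$. In
particular $x$ is never one of the points $\sigma\in\{-1,1\}^r$.

Conversely, the first eight equations are solved by any unit vector $z$
supported in $\{i,j\}$ with $(s,p)=(i+j,ij)$, and by $z=e_j$ with
$(s,p)=(j+t,jt)$ for any real $t$. So in the space of auxiliary variables there
are points $P_j$, and piecewise smooth paths $c_{ij}$ from $P_i$ to $P_j$, such
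that $\{h_j=0\}\times P_j$ and $\{h_i=h_j=0\}\times c_{ij}$ consist of
solutions of the whole system. The cube of side $2$ centred at $\sigma$ has
oriented facets $F_j\subset\{h_j=0\}$, and faces $F_{ij}=F_i\cap F_j$ of
codimension $2$. With suitable signs, the singular chain
$$C_\sigma=\sum_jF_j\times P_j+\sum_{i<j}\pm F_{ij}\times c_{ij}
\qquad\mbox{has boundary}\qquad\sum_{i<j}\pm\partial F_{ij}\times c_{ij}\;.$$
Every cell of this boundary has a direction along which $x$ is constant.

Replace each equation by two inequalities with small positive tolerances, and
add the inequality of a ball containing all the $C_\sigma$ in its interior.
Write these inequalities as $R_i\geq0$, and let $M$ be defined by
$y_i^2=R_i$ for $i=1,\ldots,21$. By compactness, $x$ still avoids the points
$\sigma$ on $M$ if the tolerances are small. By Sard's theorem, $M$ is a smooth
complete intersection for generic tolerances and radius. The part of $M$ where
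all $y_i>0$ is a graph over the open set where all $R_i>0$. We lift to it the
chains $C_\sigma$ and their small translates.

Let $M_t$ be obtained from $M$ by multiplying all coordinates except $x$ by
$t\in(0,1]$. We identify it with $M$ and divide its volume by $t^{3r+6}$. This
measure is bounded above on $M$, and bounded below on compact subsets of the
graph, uniformly in $t$. In the rest of the proof, $C$ denotes constants which
may depend on $M$ but not on $t$. Let $\alpha_\sigma$ be the pull-back by $x$
of the normalized solid angle form around $\sigma$. These $(r-1)$-forms are
closed, their $L^2$ norms on $M_t$ are at most $C$, and the integral of
$\alpha_{\sigma'}$ over a small translate of $C_\sigma$ is $1$ if
$\sigma'=\sigma$ and $0$ otherwise.

Suppose that $M_t$ has fewer than $2^r$ eigenvalues in $[0,\lambda]$ on
$(r-1)$-forms. Then some $\alpha=\sum c_\sigma\alpha_\sigma$ with
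$\max|c_\sigma|=1$ is orthogonal to all the corresponding eigenforms. Being
closed, it can be written $\alpha=\dd\phi$ with
$\|\phi\|\leq\lambda^{-1/2}\|\alpha\|$. By Stokes' formula, $c_\sigma$ is the
integral of $\phi$ over any small translate of $\partial C_\sigma$. The volume
element of this boundary in $M_t$ is at most $Ct$. Averaging over the
translates, we get $|c_\sigma|\leq Ct\|\phi\|\leq Ct\lambda^{-1/2}$ for all
$\sigma$, which is impossible for small $t$. A homothety independent of $t$
brings $M_t$ into the unit ball. It multiplies the eigenvalues by a constant,
and $\lambda$ was arbitrary.
\end{proof}

\section{Questions}

The bound of \cite{CM} on the geodesic diameter is uniform in the coefficients,
and so is the integer $N$ of Theorem \ref{functions}, but our lower bound on
$\lambda_N$ is not. Is it true that $\lambda_N\geq n^{-O(k)}$, with
$N\leq n^{O(k)}$, for every compact smooth complete intersection of $k$
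quadrics in the unit ball? The condition number enters our proof through the
thickness $\epsilon$ and the mesh of the grids. Proposition \ref{collapse}
rules out a uniform statement for forms of large degree, but it says nothing
about functions.\par\medskip

In Theorem \ref{forms}, both the number of eigenvalues and the threshold depend
on $\kappa$. Can the number be reduced to $n^{O(k)}$ while keeping a threshold
$(n\kappa)^{-O(k)}$? This would contain Barvinok's bound for smooth complete
intersections. It seems to require a version of Lemma \ref{climb} for cycles of
higher dimension.\par\medskip

Finally, we have made no attempt to optimize the exponents. The largest number
of components of an intersection of three quadrics in projective space is of
order $n^2$ \cite{DIK}. For a given $k$, can the number of bottlenecks grow
with a larger exponent than the largest number of connected components?

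\begin{thebibliography}{99}

\bibitem{Ag} A.~A. Agrachev, Topology of quadratic maps and Hessians of smooth
maps, \emph{J. Soviet Math.} 49 (1990), 990--1013.

\bibitem{Bk} A.~I. Barvinok, On the Betti numbers of semialgebraic sets defined
by few quadratic inequalities, \emph{Math. Z.} 225 (1997), 231--244.

\bibitem{BL} S. Basu and A. Lerario, Hausdorff approximations and volume of
tubes of singular algebraic sets, \emph{Math. Ann.} 387 (2023), 79--109.

\bibitem{Be} O. Benoist, Degr\'es d'homog\'en\'eit\'e de l'ensemble des
intersections compl\`etes singuli\`eres, \emph{Ann. Inst. Fourier} 62 (2012),
1189--1214.

\bibitem{CC} B. Colbois and G. Courtois, A note on the first nonzero eigenvalue
of the Laplacian acting on $p$-forms, \emph{Manuscripta Math.} 68 (1990),
143--160.

\bibitem{CM} M. Coste and S. Moussa, Geodesic diameter of sets defined by few
quadratic equations and inequalities, \emph{Math. Z.} 272 (2012), 239--251;
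arXiv:1009.0452.

\bibitem{DK} D. D'Acunto and K. Kurdyka, Bounds for gradient trajectories and
geodesic diameter of real algebraic sets, \emph{Bull. London Math. Soc.} 38
(2006), 951--965.

\bibitem{DIK} A. Degtyarev, I. Itenberg and V. Kharlamov, On the number of
components of a complete intersection of real quadrics, arXiv:0806.4077.

\bibitem{Fe} H. Federer, Curvature measures, \emph{Trans. Amer. Math. Soc.} 93
(1959), 418--491.

\bibitem{GP} D. Grigoriev and D.~V. Pasechnik, Polynomial-time computing over
quadratic maps I: sampling in real algebraic sets, \emph{Comput. Complexity} 14
(2005), 20--52.

\bibitem{Gr} M. Gromov, Spectral geometry of semi-algebraic sets, \emph{Ann.
Inst. Fourier} 42 (1992), 249--274.

\bibitem{JS} M. Jerrum and A. Sinclair, Approximating the permanent, \emph{SIAM
J. Comput.} 18 (1989), 1149--1178.

\bibitem{KLS} R. Kannan, L. Lov\'asz and M. Simonovits, Isoperimetric problems
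for convex bodies and a localization lemma, \emph{Discrete Comput. Geom.} 13
(1995), 541--559.

\bibitem{KLV} F. Koehler, H. Lee and T.-D. Vuong, Efficiently learning and
sampling multimodal distributions with data-based initialization,
arXiv:2411.09117.

\bibitem{LS} J. Leray and J. Schauder, Topologie et \'equations fonctionnelles,
\emph{Ann. Sci. \'Ecole Norm. Sup.} 51 (1934), 45--78.

\bibitem{Mi} J. Milnor, On the Betti numbers of real varieties, \emph{Proc.
Amer. Math. Soc.} 15 (1964), 275--280.

\bibitem{Ne} D.~J. Newman, Rational approximation to $|x|$, \emph{Michigan
Math. J.} 11 (1964), 11--14.

\bibitem{PW} L.~E. Payne and H.~F. Weinberger, An optimal Poincar\'e inequality
for convex domains, \emph{Arch. Rational Mech. Anal.} 5 (1960), 286--292.

\bibitem{Pi} G. Pisier, Probabilistic methods in the geometry of Banach spaces,
in \emph{Probability and Analysis}, Lecture Notes in Math. 1206, Springer,
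1986, 167--241.

\bibitem{PS} D. Platt and R. S\'anchez Gal\'an, Lower bounds for the reach and
applications, arXiv:2505.08427.

\bibitem{Wi} E. Witten, Supersymmetry and Morse theory, \emph{J. Differential
Geom.} 17 (1982), 661--692.

\end{thebibliography}

\end{document}
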